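\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\CP}{C_{\mathrm{P}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gap}{Gap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Polylogarithmic mixing of data augmentation algorithms in Bayesian lasso models with arbitrary designs}
\author{Claude}
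\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Existing mixing time bounds for the Gibbs samplers of Bayesian lasso regression are polynomials of high degree in the sample size $n$ and the number of coefficients $p$.
We show that, with high probability over a response generated from the Bayesian model, the sampler mixes from a warm start in a number of steps that is polylogarithmic in $n+p$.
This holds in the Gaussian and heteroskedastic Gaussian linear models for every design matrix, penalty and noise level.
It holds in the probit and logistic models up to a ratio of complete to observed information.
When the error variance is unknown, the blocked sampler again takes polylogarithmic time, while the original sampler of Park and Casella takes time $1+p/n$, up to logarithmic factors.
The underlying geometric fact is that a typical affine section of a product of Laplace and normal distributions has a polylogarithmic Poincar\'e constant.
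\end{abstract}

\section{Introduction}

The lasso \cite{tibshirani} shrinks regression coefficients through an $L^1$ penalty, and its Bayesian version \cite{park} replaces the penalty with independent Laplace priors.
The posterior is usually explored by data augmentation: each Laplace variable is written as a normal variable with a random variance, and the variances and coefficients are updated in turn.
We ask how many iterations this takes when the sample size $n$ and the number $p$ of coefficients are large.
Simulations suggest that, with suitable blocking, the answer hardly depends on either \cite{rskz}.
The available theory is far from explaining this.

For Gaussian linear regression, geometric ergodicity was proved in \cite{khare,rskz}.
Rajaratnam and Sparks \cite{rajaratnam} found that the sampler of \cite{park} slows down as $p/n$ grows, and traced this to the update of the error variance.
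The blocked sampler of \cite{rskz} was designed to remove the problem.
Lee and Zhang \cite{lee} proved that it mixes from a warm start in $O[p^2(n+p)^2]$ steps, up to logarithmic factors.

Cui and Qin \cite{cui}, whose work is our starting point, treated other log-concave likelihoods.
For a penalty $\lambda=\Omega(n^c)$ and a feasible start, their bounds are $O[(n+p)^3(pn^{1-c}+n)]$ for the probit and logistic models and $n$ times as much for a heteroskedastic Gaussian model, again up to logarithmic factors.
Much sharper bounds are known for binary regression with normal priors \cite{lee,ascolani}, where the prior supplies strong log-concavity.
Even there, imbalanced responses cause slow mixing \cite{johndrow}.

A Laplace prior is not strongly log-concave, and the isoperimetry of the posterior is a problem in its own right.
Barthe and Klartag \cite{barthe} proved that an \emph{even} log-concave perturbation of a product of Laplace distributions has Poincar\'e constant $O(\log p)$.
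Posteriors are not even, as Cattiaux and Guillin point out in their study of perturbation bounds \cite{cattiaux}.
The recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{bizeul}) reduces the question to the operator norm of the posterior covariance, but does not bound that norm.
We do not use it.

The bounds of \cite{lee,cui} hold for all responses of moderate size, and Section \ref{ssec:generic} gives an example in which a special response makes the chain polynomially slow.
Our main result is that such responses are rare, whatever the design.
Suppose that the response is generated from the Bayesian model.
Then, with high probability, the following hold.
\begin{itemize}
\item In the Gaussian and heteroskedastic Gaussian models, the warm-start mixing time and the Poincar\'e constant of the posterior are polylogarithmic in $n+p$.
Nothing is assumed about the design, the penalty, the noise level or the ratio $p/n$.
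An explicit initialization takes $O(n)$ iterations, up to logarithmic factors.
\item In the probit and logistic models, the warm-start bound holds after multiplication by a ratio of complete to observed information.
\item With unknown error variance, the blocked sampler has a polylogarithmic warm-start mixing time, and that of the original sampler is $1+p/n$ up to logarithmic factors.
This proves, for typical data and up to logarithms, the behavior reported in \cite{rajaratnam,rskz}.
\end{itemize}
We do not prove polylogarithmic mixing from an arbitrary starting point, nor for data generated from an arbitrary fixed coefficient vector.
The powers of the logarithm are large and have not been optimized.

The difficulty is that the $L^1$ penalty is flat except on the coordinate hyperplanes.
The posterior draws curvature only from the hyperplanes that it visits, and which ones it visits depends on all of the data at once.
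Our argument moves one hyperplane at a time.
Convexity, through the Schur product theorem, shows that a nearly flat direction would barely react to such a move.
Since the hyperplanes are placed independently, that direction would then have to meet many of them, and could not be flat.

Several ingredients are borrowed.
Vector fields and Bochner's identity are used as in the $L^2$ method; see \cite{helffer,barthe}.
An auxiliary Gaussian observation comes from stochastic localization \cite{eldan}, where eigenvalues have also been counted through smooth cutoffs \cite{guan}.
Schur products of leverage-type matrices appear in the study of interior point methods \cite{sidford}.
The fact that a posterior draw has the same joint law with the data as the true parameter is the Nishimori identity \cite{zdeborova}.
Our convergence bounds are weak Poincar\'e inequalities, in the sense of \cite{rockner,andrieu2022,qin}.

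Section \ref{sec:da} describes the models and the algorithm.
Section \ref{sec:bounds} states a generic theorem and its consequences for each model.
Section \ref{sec:proof} proves the generic theorem, and the appendices contain the remaining proofs.

\section{Data Augmentation Algorithm for Bayesian Lasso} \label{sec:da}

\subsection{Bayesian lasso regression}

We use the model of \cite{cui}.
The coefficients $A\in\R^d$ and $B\in\R^p$ have independent components a priori, with $A_j\sim\mathrm{N}(0,\theta^{-2})$ and with $B_j$ having density proportional to $e^{-\lambda|z|}$.
The case $d=0$ is allowed.
The response $Y\in\R^n$ depends on $(A,B)$ through an arbitrary $n\times(d+p)$ design matrix $X$.

It is convenient to standardize.
Put $u=(\theta A,\lambda B)$ and $\bar X=X\diag(\theta^{-1}I_d,\lambda^{-1}I_p)$, and denote the rows and columns of $\bar X$ by $\bar x_i^\top$ and $\bar X_j$.
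If $\ell$ is the negative log-likelihood, the posterior density given $Y=y$ is
\[
\pi_y(u)\propto\exp\Big(-\ell(u)-\frac12\sum_{j\le d}u_j^2-\sum_{j>d}|u_j|\Big).
\]
Statements about the probability of $Y$ refer to its law when $u$ is drawn from the prior and $Y$ from the likelihood.
The design is fixed.

\subsection{Data augmentation algorithm}

If $\tau$ is exponential with mean $2$ and $z\mid\tau\sim\mathrm{N}(0,\tau)$, then $z$ is standard Laplace, with density $e^{-|z|}/2$ \cite{andrews}.
Given $z$, the variable $1/\tau$ is inverse Gaussian with mean $1/|z|$ and shape $1$.
Hence
\begin{equation} \label{eq:moments}
E\Big[\frac1\tau\,\Big|\,z\Big]=\Var\Big(\frac z\tau\,\Big|\,z\Big)=\frac1{|z|},\qquad
E[\tau\mid z]=1+|z|,\qquad E[\tau^2\mid z]=z^2+3|z|+3.
\end{equation}
The likelihood may carry its own latent variable $Z$, with conditional density $g(\cdot\mid u,y)$.
One iteration consists of three draws.
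\begin{enumerate}
\item For each $j>d$, draw $\tau_j$ from its conditional law given $u_j$.
\item Draw $Z$ from $g(\cdot\mid u,y)$.
\item Draw $u$ from its conditional law given $(\tau,Z,y)$, which is normal in every case below.
\end{enumerate}

\subsection{Special cases} \label{ssec:special}

{\it Probit and logistic lasso:}
Here $Y_i$ is Bernoulli with success probability $F(\bar x_i^\top u)$, where $F$ is the standard normal or logistic distribution function.
The $Z_i$ are the truncated normal variables of \cite{albert} or the P\'olya-Gamma variables of \cite{polson}.

{\it Gaussian linear lasso:}
Here $Y=\bar Xu+e$, with independent standard normal errors, and $Z$ is absent.

{\it Gaussian linear lasso with heteroskedasticity:}
Again $Y=\bar Xu+e$, but $e_i\mid Z_i\sim\mathrm{N}(0,1/Z_i)$, where $1/Z_i$ is exponential with mean $2$.
The errors are then standard Laplace.
In both linear models, any other known noise level can be absorbed into $\bar X$ and $Y$.

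The two linear models are instances of a \emph{generic model}.
Let $\xi\in\R^N$ have independent coordinates, standard Laplace for $j$ in an index set $\I$ and standard normal otherwise.
Write its density as a multiple of $e^{-V}$, where $V(\xi)=\sum_jV_j(\xi_j)$ and $V_j(z)$ is $|z|$ or $z^2/2$.
Let $\F\subset\R^N$ be a nonzero linear subspace with orthogonal projection $\Pi$, and observe $Y=(I-\Pi)\xi$.
The posterior $\pi_y$ has density proportional to $e^{-V}$ on the affine section $y+\F$.
The algorithm alternates between drawing $\tau=(\tau_j)_{j\in\I}$ given $\xi$ and drawing $\xi$ given $(\tau,y)$.

To recover the linear models, take $\xi=(u,e)$, $N=n+d+p$ and $\F=\{(v,-\bar Xv):v\in\R^{d+p}\}$.
Observing $(I-\Pi)\xi$ is then equivalent to observing $\bar Xu+e$.

\section{Convergence Bounds} \label{sec:bounds}

\subsection{Preliminaries}

The letters $C$ and $c$ denote positive universal constants that may change between occurrences.
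We write $|v|$ for the Euclidean norm of a vector, and $\|\cdot\|_{\mathrm{op}}$ and $\|\cdot\|_{\mathrm{HS}}$ for the operator and Hilbert--Schmidt norms.
Expectation given $Y=y$ is $E_y$, and $\|\cdot\|$ is the corresponding $L^2$ norm.
A function $f$ is centered if $E_yf=0$.

Let $K$ be the Markov operator of the algorithm, and $\Theta$ the collection of all its latent variables.
The Dirichlet form is
\[
\Dir_y(f)=\langle f,f-Kf\rangle=\|f-E_y[f\mid\Theta]\|^2 .
\]
The spectral gap $\Gap(K)$ is the infimum of $\Dir_y(f)/\|f\|^2$ over nonzero centered $f$.
The integrated autocorrelation time of such an $f$ is $1+2\sum_{t\ge1}\langle f,K^tf\rangle/\|f\|^2$.
An initial law $\omega$, which may depend on $y$, is $M$-warm if $\omega\le M\pi_y$.
The mixing time $t(\omega,\epsilon)$ is the first $t$ at which $\omega K^t$ is within $\epsilon$ of $\pi_y$ in total variation.
The Poincar\'e constant $\CP(\pi)$ is the least number such that $\Var_\pi f\le\CP(\pi)E_\pi|\nabla f|^2$ for all Lipschitz $f$.

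\begin{lemma} \label{lem:decay}
Suppose that $s\ge1$, $b\in(0,1)$, and that every bounded centered $f$ satisfies
\[
\|f\|^2\le s\,(\|f\|^2-\|Kf\|^2)+b\|f\|_\infty^2 .
\]
Then $\|K^tf\|^2\le2b\|f\|_\infty^2$ for all such $f$ and all $t\ge s\log(1/b)$.
\end{lemma}

\begin{proof}
We have $\|Kf\|^2\le(1-1/s)\|f\|^2+(b/s)\|f\|_\infty^2$, and $K$ does not increase $\|f\|_\infty$.
Iterating gives $\|K^tf\|^2\le e^{-t/s}\|f\|^2+b\|f\|^2_\infty$.
\end{proof}

For a data augmentation algorithm, $\|f\|^2-\|Kf\|^2\ge\Dir_y(f)$.
Taking $f=\df\omega/\df\pi_y-1$ and $b=\epsilon^2/M^2$ therefore turns a bound on $\Dir_y$ into a bound on the mixing time from an $M$-warm start.

\subsection{Generic convergence bound} \label{ssec:generic}

\begin{theorem} \label{thm:main}
In the generic model, let $N$, $\I$ and $\F$ be arbitrary, and let $\delta\in(0,1)$.
With probability at least $1-\delta$, the observation $Y=y$ has all of the following properties.
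\begin{enumerate}
\item[(i)] For every $b\in(0,1)$ and every bounded centered $f$,
\[
\|f\|^2\le C\log^{16}\Big(\frac{eN}{\delta b}\Big)\,\Dir_y(f)+b\|f\|_\infty^2 .
\]
\item[(ii)] For every $M\ge1$, $\epsilon\in(0,1)$ and $M$-warm $\omega$,
\[
t(\omega,\epsilon)\le C\log^{17}\Big(\frac{eNM}{\delta\epsilon}\Big).
\]
Every centered $f$ with $\|f\|=1$ and $\|f\|_\infty\le M$ has integrated autocorrelation time at most $C\log^{17}(eNM/\delta)$.
\item[(iii)] $\CP(\pi_y)\le C\log^{13}(eN/\delta)$.
\end{enumerate}
\end{theorem}

The exceptional set cannot be removed.
Let $N$ be even and all coordinates Laplace.
Let $\F$ be spanned by $v=(1,\dots,1,-1,\dots,-1)$, with equally many entries of each sign, and let $y=(1,\dots,1)$.
Then $\xi=y+zv$, where $z$ has density proportional to $\exp(-N\max\{1,|z|\})$.
Thus $\CP(\pi_y)\ge N/3$.
Also $\Var(z\mid\tau,y)=(\sum_j\tau_j^{-1})^{-1}\le N^{-2}\sum_j\tau_j$, and $E_y\tau_j\le4$ by \eqref{eq:moments}.
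If $f$ is $z$ clipped to $[-1,1]$, it follows that
\[
\langle f,K^tf\rangle\ge\|f\|^2-t\,\Dir_y(f)\ge1/3-4t/N .
\]
So the chain needs order $N$ steps from the $2$-warm start $(1+f)\pi_y$.

The theorem tolerates some misspecification.
If the law of $Y$ has density at most $e^D$ with respect to its law under the model, the conclusions hold with $\delta e^{-D}$ in place of $\delta$ inside the logarithms.
For example, shifting the true coefficients $B$ by a fixed vector $\beta$ gives $D=\lambda\|\beta\|_1$.

\subsection{Bounds for linear, probit, and logistic lasso}

The results of this subsection and the next are proved in Appendix \ref{app:proofs}.
From now on $N=n+d+p$ in the regression models.

\begin{corollary} \label{cor:linear}
In the Gaussian and heteroskedastic Gaussian models, the conclusions of Theorem \ref{thm:main} hold for every $X$, $\theta$ and $\lambda$.
On the same event, with $L=\log(eN/\delta)$,
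\[
\Gap(K)\ge\frac{c}{NL^{13}}\quad\text{in both models},\qquad
\Gap(K)\ge\frac{c}{(1+\max_{j>d}|\bar X_j|^2)L^{13}}\quad\text{in the Gaussian model}.
\]
\end{corollary}

If the columns of $X$ have squared norm $O(n)$, the noise level is fixed and $\lambda=\Omega(n^{1/2})$, the last bound says that the full spectral gap is inverse polylogarithmic.

A warm start need not be supplied.
Fix $\epsilon\in(0,1)$, put $L=C_0\log[N(e+\max_i|\bar x_i|)/\epsilon]$ for a large universal constant $C_0$, and put $m=\lceil L\rceil$.
Begin with a draw from the prior.
For $i=1,\dots,n$, and for $\varsigma=2^m,2^{m-1},\dots,1$ in turn, do the following.
\begin{enumerate}
\item Add independent noise to $y_i$ so that its error is distributed as $\varsigma e_i$.
In the Gaussian model, the noise is $\mathrm{N}(0,\varsigma^2-1)$.
In the heteroskedastic model, it is zero with probability $\varsigma^{-2}$, and $\varsigma$ times a standard Laplace variable otherwise.
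\item Continue the algorithm on the data set formed by the first $i-1$ observations and this blurred observation, whose response and row are divided by $\varsigma$.
\end{enumerate}

\begin{proposition} \label{pro:initial}
In either linear model, run $\lceil CL^{17}\rceil$ iterations at each stage, so $O(nL^{18})$ in all.
Then the total variation distance between the law of the output and $\pi_Y$ has expectation at most $\epsilon$ over $Y$.
\end{proposition}

For binary responses, the latent variable $Z$ can slow the chain down by itself \cite{johndrow}.
The next bound charges this to a single factor $\kappa$.

\begin{theorem} \label{thm:binary}
Consider the probit or logistic model.
Fix $M\ge1$ and $\delta,\epsilon\in(0,1)$, and put $L=\log[e(N+\|\bar X\|_{\mathrm{HS}}^2)M/(\delta\epsilon)]$.
With probability at least $1-\delta$, the observation $Y=y$ has the following property.
If $\kappa\ge1$ satisfies
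\[
\pi_y\big\{u:\ \bar X^\top\bar X\preceq\kappa\,\nabla^2\ell(u)\big\}\ge1-e^{-CL},
\]
then $t(\omega,\epsilon)\le C\kappa L^{18}$ for every $M$-warm $\omega$.
\end{theorem}

For instance, $\kappa$ can be taken to be a constant if, with this posterior probability, all success probabilities $F(\bar x_i^\top u)$ lie in a fixed compact subinterval of $(0,1)$.

\subsection{Unknown error variance}

Consider the model of \cite{park} with $n\ge2$:
\[
Y\mid B,\sigma\sim\mathrm{N}(XB,\sigma^2I_n),\qquad
B_j\mid\tau,\sigma\sim\mathrm{N}(0,\sigma^2\tau_j/\lambda^2),\qquad
\sigma^2\sim\mathrm{InvGamma}(\alpha_1,\alpha_2),
\]
where the $\tau_j$ are independent exponentials with mean $2$.
An intercept with a flat prior can be projected out, at the cost of one observation.
We allow $\alpha_1,\alpha_2>0$.
We also allow the improper prior $1/\sigma^2$, written $\alpha_1=\alpha_2=0$, in which case the data may be generated with any fixed $\sigma$.
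The three-step sampler of \cite{park} updates $\tau$, $B$ and $\sigma^2$ in turn.
The two-step sampler of \cite{rskz} updates $\tau$ and then $(B,\sigma^2)$ jointly.

\begin{theorem} \label{thm:variance}
Let $X$ and $\lambda$ be arbitrary.
Fix $M\ge1$ and $\delta,\epsilon\in(0,1)$, and put $L=\log[e(n+p)M/(\delta\epsilon)]$.
With probability at least $1-\delta$, every $M$-warm $\omega$ satisfies
\[
t(\omega,\epsilon)\le
\begin{cases}
CL^{17}&\text{for the two-step sampler},\\
C(1+p/n)L^{17}&\text{for the three-step sampler}.
\end{cases}
\]
For every $y\ne0$, the three-step sampler has a $2$-warm start with $t(\omega,1/50)\ge p/[20(n+2\alpha_1)]$.
\end{theorem}

The mechanism behind the lower bound is the one identified in \cite{rajaratnam}.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

\subsection{Curvature and the Dirichlet form} \label{ssec:reduction}

Let $a_j$ be the $j$th column of $\Pi$, and $r_j=|a_j|\le1$.
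For $v\in\F$ we have $v_j=a_j^\top v$, and $\sum_ja_ja_j^\top$ is the identity on $\F$.
Matrices built from the $a_j$ are viewed as operators on $\F$.
A coordinate with $r_j=0$ is constant on each section and independent of the others, so we discard all such coordinates.

Fix a parameter $L\ge\log(eN)$.
Call a nonnegative random variable \emph{negligible} if its mean is at most $CN^Ce^{-cL}$, and an event negligible if its indicator is.
Negligibility survives conditional expectation and multiplication by fixed powers of $N$ and $L$.
If $R$ is negligible, then so is the event that $R$ exceeds a fixed negative power of $NL$.
By Cauchy--Schwarz, a variable with second moment at most $C(NL)^C$ becomes negligible when multiplied by the indicator of a negligible event.
The letter $R$ denotes a negligible variable that may change between occurrences.
It never depends on the test function or vector field in the same formula.

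For $j\in\I$, interpret $V_j''$ as $2\delta_0$.
Thus $E[V_j''(\xi_j)h]$ is twice the density of $\xi_j$ at zero, times $E[h\mid\xi_j=0]$.
For a vector field $U:y+\F\to\F$, define
\[
\Q_y(U)=E_y\Big[\|\nabla U\|_{\mathrm{HS}}^2+\sum_{j=1}^NV_j''(\xi_j)U_j^2\Big],
\]
where derivatives are taken along $\F$.
The theorem rests on the following estimate, proved in Sections \ref{ssec:hardy}--\ref{ssec:curvature}.

\begin{proposition}[Curvature inequality] \label{pro:curvature}
There is a negligible $R=R(Y)$ such that, for almost every $y$ and every smooth compactly supported $U:y+\F\to\F$,
\begin{align}
E_y|U|^2&\le CL^{13}\Q_y(U)+R\|U\|_\infty^2, \label{eq:curv1}\\
E_y\sum_{j\in\I}\frac{U_j^2}{|\xi_j|+e^{-L}}&\le CL^{16}\Q_y(U)+R\|U\|_\infty^2. \label{eq:curv2}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gen\phi=\Delta\phi-\nabla V^\top\nabla\phi$ on $y+\F$, and let $f$ be bounded and centered.
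Lemma \ref{lem:poisson} gives a smooth compactly supported $\phi$ whose gradient $U$ satisfies
\begin{equation} \label{eq:field}
\langle f,-\Gen\phi\rangle\ge\tfrac12\|f\|^2,\qquad
\Q_y(U)=\|\Gen\phi\|^2\le\tfrac94\|f\|^2,\qquad
\|U\|_\infty^2\le C\,\CP(\pi_y)\|f\|_\infty^2 .
\end{equation}
By Lemma \ref{lem:facts}(a), $\CP(\pi_y)\le CE_y|\xi|^2$.
This is at most $CNL^2$ outside a negligible event, because $|\xi|^2\ind(\max_j|\xi_j|>L)$ is negligible.
We first work outside that event and normalize $\|f\|_\infty=1$.

Let $V_\tau$ be the potential of $\xi$ given $(\tau,y)$, and put $W=U^\top\nabla V_\tau-\dv U$.
Integration by parts gives $E_y[W\mid\tau]=0$.
Moreover,
\[
W=-\Gen\phi+\Xi,\qquad \Xi=\sum_{j\in\I}U_j\Big(\frac{\xi_j}{\tau_j}-\sgn\xi_j\Big).
\]
By \eqref{eq:moments}, given $\xi$, the variable $\Xi$ has mean zero, variance $\sum_{j\in\I}U_j^2/|\xi_j|$, and absolute mean at most $2\sqrt N|U|$.
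Let $\Omega=\{\min_{j\in\I}|\xi_j|\ge e^{-L}\}$, whose complement is negligible.
By \eqref{eq:curv2} and \eqref{eq:field}, $\|\Xi\ind_\Omega\|^2\le CL^{16}\|f\|^2+R$, and $E_y[|\Xi|\ind_{\Omega^c}]\le R$.
Therefore
\begin{align*}
\tfrac12\|f\|^2&\le E_y[fW]=E_y\big[(f-E_y[f\mid\tau])\,W\big]\\
&\le\Dir_y(f)^{1/2}\big(\|\Gen\phi\|+\|\Xi\ind_\Omega\|\big)+2E_y[|\Xi|\ind_{\Omega^c}]
\le\Dir_y(f)^{1/2}\big(CL^8\|f\|+R^{1/2}\big)+R .
\end{align*}
Absorbing $\|f\|^2$ into the left side yields
\begin{equation} \label{eq:weak}
\|f\|^2\le CL^{16}\Dir_y(f)+R(y)\|f\|_\infty^2 .
\end{equation}
This holds on the excluded event too, once its indicator is added to $R$.

For $k\ge1$, use \eqref{eq:weak} with $L$ a large multiple of $\log(eN2^k/\delta)$, so that $ER\le\delta4^{-k}/2$.
With probability at least $1-\delta/2$, the $k$th error term is at most $2^{-k}$ for every $k$.
This proves (i), and Lemma \ref{lem:decay} gives the mixing time in (ii).
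If $\|f\|=1$ and $\|f\|_\infty\le M$, the same lemma gives $0\le\langle f,K^tf\rangle\le\epsilon$ for $t\ge C\log^{17}(eNM/(\delta\epsilon))$.
Integrating this threshold over $\epsilon\in(0,1)$ bounds $\sum_t\langle f,K^tf\rangle$ as claimed.

For (iii), abbreviate $\CP=\CP(\pi_y)$.
If $f$ is also $1$-Lipschitz, then $\frac12\|f\|^2\le E_y[U^\top\nabla f]\le(E_y|U|^2)^{1/2}$.
So \eqref{eq:curv1} and \eqref{eq:field} give
\[
\|f\|^2\le CL^{13}+C\sqrt{\CP R}\,\|f\|_\infty .
\]
Let $f_0$ be any centered $1$-Lipschitz function.
Obtain $f$ by clipping $f_0$ at $\pm k\sqrt{\CP}$ and centering.
Since $E_yf_0^2\le\CP$, we have $E_y|f_0|\le\|f\|+2\sqrt{\CP}/k$.
Lemma \ref{lem:facts}(b) now yields
\[
\CP\le CL^{13}+C\big(k\sqrt R+k^{-2}\big)\CP .
\]
Choose $k$ to be a large universal constant, and then $L$ a large multiple of $\log(eN/\delta)$.
With probability at least $1-\delta/2$, the last term is at most $\CP/2$, which proves (iii).
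\end{proof}

\subsection{Hardy inequalities} \label{ssec:hardy}

Let $\eta=c_0L^{-5}$, where the universal constant $c_0\in(0,1)$ is chosen in Section \ref{ssec:fisher}.
Let $g_0$ be an independent standard normal vector in $\F$, and introduce the auxiliary observation
\[
\zeta=\xi+\eta^{-1/2}g_0 .
\]
It determines $Y=(I-\Pi)\zeta$.
Write $E_\zeta$ for expectation given $\zeta$.
The conditional law of $\xi$ lives on $\zeta+\F$ and has the $\eta$-strongly convex potential $V(\xi)+\eta|\xi-\zeta|^2/2$.
The gradient of this potential along $\F$ is $S=\Pi\nabla V(\xi)-\sqrt\eta\,g_0$.

Define
\[
S_*=\max_j\frac{|a_j^\top S|}{r_j},\qquad \Gamma=\sum_{j\in\I}\frac{a_ja_j^\top}{|\xi_j|+r_j}.
\]
Unconditionally, the entries of $\nabla V(\xi)$ are independent signs or standard normals.
Hence
\begin{equation} \label{eq:score}
P(S_*>z)\le2Ne^{-z^2/4}.
\end{equation}
The terms of $\Gamma$ are independent, and the $j$th has norm at most $r_j\le1$.
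Those with $r_j<1/N$ contribute at most $1$ in total.
For the others, $E[(|\xi_j|+r_j)^{-1}]\le1+\log(1+N)$.
So $\|E\Gamma\|_{\mathrm{op}}\le CL$.
By Lemma \ref{lem:facts}(f), $\|\Gamma\|_{\mathrm{op}}\le CL$ outside a negligible event, and always $\|\Gamma\|_{\mathrm{op}}\le N$.

\begin{lemma} \label{lem:hardy}
There is a negligible $R=R(\zeta)$ such that every smooth bounded $U:\zeta+\F\to\F$ with bounded derivative satisfies
\begin{align}
\sum_{j\in\I}E_\zeta[V_j''(\xi_j)U_j^2]&\le CL^{3/2}E_\zeta\big[|U|^2+\|\nabla U\|_{\mathrm{HS}}^2\big]+R\|U\|_\infty^2, \label{eq:trace}\\
\sum_{j\in\I}E_\zeta\frac{U_j^2}{|\xi_j|+e^{-L}}&\le CL^{5/2}E_\zeta\big[|U|^2+\|\nabla U\|_{\mathrm{HS}}^2\big]+R\|U\|_\infty^2. \label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
Let $\Lambda:[0,\infty)\to[0,\Lambda_*]$ be Lipschitz and nondecreasing, and put
\[
\Phi_j(z)=\sgn(z)\,\Lambda(|z|)\,\frac{r_j}{|z|+r_j}.
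\]
Integration by parts in the direction $a_j$ gives
\[
r_j^2\,E_\zeta[\Phi_j'(\xi_j)U_j^2]=E_\zeta\big[\Phi_j(\xi_j)\big(U_j^2\,a_j^\top S-2U_j\,a_j^\top(\nabla U)a_j\big)\big].
\]
The negative part of $\Phi_j'$ is at most $\Lambda_*/(|z|+r_j)$.
Divide by $r_j^2$, use $|a_j^\top(\nabla U)a_j|\le r_j|(\nabla U)a_j|$, and sum over $j$.
By Cauchy--Schwarz,
\begin{align*}
&\sum_{j\in\I}E_\zeta\Big[\Big(2\Lambda(0)\delta_0(\xi_j)+\frac{\Lambda'(|\xi_j|)\,r_j}{|\xi_j|+r_j}\Big)U_j^2\Big]\\
&\qquad\le\Lambda_*E_\zeta\Big[\|\Gamma\|_{\mathrm{op}}\big((1+S_*)|U|^2+2|U|\,\|\nabla U\|_{\mathrm{HS}}\big)\Big]\\
&\qquad\le\Lambda_*E_\zeta\Big[L\|\nabla U\|_{\mathrm{HS}}^2+\big((1+S_*)\|\Gamma\|_{\mathrm{op}}+\|\Gamma\|_{\mathrm{op}}^2/L\big)|U|^2\Big].
\end{align*}
The coefficient of $|U|^2$ is at most $CL^{3/2}$ plus a negligible variable.
Taking $\Lambda=1$ proves \eqref{eq:trace}.

For \eqref{eq:hardy}, take $\Lambda(z)=\log(1+e^L\min\{z,1\})$ and $\Lambda_*=2L$.
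Considering $|z|\le r_j$ and $|z|>r_j$ separately shows that, almost everywhere,
\[
\frac1{|z|+e^{-L}}\le\frac{2\Lambda'(|z|)\,r_j}{|z|+r_j}+\frac2{|z|+r_j}.
\]
The first term was just handled, and the second contributes $2E_\zeta[U^\top\Gamma U]$.
\end{proof}

\subsection{Fisher information} \label{ssec:fisher}

Put $w_j=E_\zeta V_j''(\xi_j)$ and $J=\sum_{j=1}^Nw_ja_ja_j^\top$.
This is the average curvature of $V$ under the conditional law.
The next lemma is the heart of the paper.

\begin{lemma} \label{lem:fisher}
If $c_0$ is small enough, then $J\succeq cL^{-13/2}I$ outside a negligible event.
\end{lemma}

\begin{proof}
{\it Step 1: a smooth substitute for $J$.}
For $j\in\I$, let $m_j(\zeta)=E_\zeta\sgn\xi_j$ and $h_j=\sqrt L\,(1-m_j^2)/r_j$.
Define
\[
H=2\eta I+\sum_{j\in\I}h_ja_ja_j^\top+\sum_{j\notin\I}a_ja_j^\top .
\]
For $j\in\I$ and either choice of sign, integration by parts gives
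\begin{equation} \label{eq:w}
r_j^2w_j=E_\zeta\big[(\sgn\xi_j\mp1)\,a_j^\top S\big].
\end{equation}
Put $R_1=2E_\zeta[S_*\ind(S_*>\sqrt L)]$, which is negligible by \eqref{eq:score}.
The better sign in \eqref{eq:w} gives $r_jw_j\le\sqrt L(1-|m_j|)+R_1$.
Thus $w_j\le h_j+R_1/r_j$, and $J\preceq H-2\eta I+NR_1I$.

Next, $\xi_j-a_j^\top\xi=Y_j$ is determined by $\zeta$, so $\Var_\zeta\xi_j\le E_\zeta(a_j^\top\xi)^2$.
Multiplying moment generating functions gives $E\cosh(a_j^\top\xi/(2r_j))\le4/3$.
As $z\mapsto\cosh(\sqrt z/2)$ is convex and increasing, Jensen's and Markov's inequalities give $P(\Var_\zeta\xi_j>L^2r_j^2)\le3e^{-L/2}$.
Therefore the event
\[
\mathcal A=\big\{NR_1\le\eta,\ \text{ and }\Var_\zeta\xi_j\le L^2r_j^2\text{ for all }j\big\}
\]
has negligible complement.

The conditional law of $\xi_j$ is log-concave, and for $j\in\I$ its density at zero is $w_j/2$.
On $\mathcal A$, Lemma \ref{lem:facts}(d) gives $w_j\ge(1-m_j^2)/(2\sqrt3Lr_j)$.
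Hence, on $\mathcal A$,
\begin{equation} \label{eq:sandwich}
J+\eta I\preceq H\preceq2\eta I+4L^{3/2}J .
\end{equation}
It now suffices to show that $H\succeq3\eta I$ outside a negligible event.

For $v\in\F$, integration by parts gives $\Cov_\zeta(\xi_j,v^\top S)=v_j$ and $E_\zeta(v^\top S)^2=v^\top(J+\eta I)v$.
Taking $v=(J+\eta I)^{-1}a_j$ yields the Cram\'er--Rao bound $a_j^\top(J+\eta I)^{-1}a_j\le\Var_\zeta\xi_j$.
Also, $H\succeq w_ja_ja_j^\top$ on $\mathcal A$.
So the numbers $q_j=a_j^\top H^{-1}a_j$ satisfy
\begin{equation} \label{eq:leverage}
w_jq_j\le1,\qquad q_j\le L^2r_j^2\qquad\text{on }\mathcal A .
\end{equation}

{\it Step 2: moving one coordinate.}
Let $\partial_j=\partial/\partial\zeta_j$ in $\R^N$; this derivative changes the section as well.
Let $e^{-\Psi}$ be the density of $\zeta$.
It is log-concave by Pr\'ekopa's theorem.
It is twice continuously differentiable, since each coordinate of $g_0$ is a nondegenerate normal variable.
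Differentiating the convolution gives $\partial_i\Psi=m_i$ for $i\in\I$, and
\[
G:=(\partial_jm_i)_{i,j\in\I}=\diag(w_j)_{j\in\I}-\Cov_\zeta\big((\sgn\xi_j)_{j\in\I}\big).
\]
As $G$ is a principal submatrix of $\nabla^2\Psi$,
\begin{equation} \label{eq:G}
0\preceq G\preceq\diag(w_j)_{j\in\I}.
\end{equation}
Furthermore,
\begin{equation} \label{eq:dH}
\partial_jH=\sum_{i\in\I}\gamma_iG_{ij}\,a_ia_i^\top,\qquad \gamma_i=-\frac{2\sqrt L\,m_i}{r_i},\qquad
\gamma_i^2q_i\le4L^3\text{ on }\mathcal A .
\end{equation}

Let $k=\lceil L\rceil$ and $\eta_l=3\eta+l\eta/k$ for $0\le l\le k$.
Let $\mathsf n_l$ be the number of eigenvalues of $H$ that are less than $\eta_l$.
Fix $l\ge1$.
Choose a smooth nonincreasing $\chi$ that equals $1$ on $(-\infty,\eta_{l-1}]$ and $0$ on $[\eta_l,\infty)$, with $|\chi'|\le2k/\eta$.

For $j\in\I$, regard $\chi(H)a_j$ as a function of $\xi_j$, with $g_0$ and the other coordinates of $\xi$ fixed.
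By independence, Lemma \ref{lem:facts}(e) applies and gives
\[
E|\chi(H)a_j|^2\le2E\big[V_j''(\xi_j)\,|\chi(H)a_j|^2\big]+8E\big|(\partial_j\chi(H))a_j\big|^2 .
\]
Here we used that the density of $\xi_j$ at zero is $1/2$.
Since $H$ is a function of $\zeta$, we may replace $V_j''(\xi_j)$ by $w_j$.
For $j\notin\I$, we have $w_j=1$ and the inequality holds without its last term.
Summing over $j$,
\begin{equation} \label{eq:count}
E\,\mathsf n_{l-1}\le E\tr\chi(H)^2\le2E\tr\big(J\chi(H)^2\big)+8E\,T,\qquad
T=\sum_{j\in\I}\big|(\partial_j\chi(H))a_j\big|^2 .
\end{equation}
On $\mathcal A$ we have $J\preceq H$, so $\tr(J\chi(H)^2)\le4\eta\,\mathsf n_l$.

{\it Step 3: flat directions barely react.}
We show that $T\le C_1L^5\eta\,\mathsf n_l$ on $\mathcal A$, with $C_1$ independent of $c_0$.
For $\mu,\mu'>0$, let
\[
D(\mu,\mu')=-\frac{\chi(\mu)-\chi(\mu')}{\mu-\mu'},\qquad D(\mu,\mu)=-\chi'(\mu).
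\]
This vanishes when $\mu,\mu'\ge\eta_l$, and
\begin{equation} \label{eq:divided}
0\le D(\mu,\mu')\le\frac{16k}{\max\{\mu,\mu'\}}.
\end{equation}
Indeed, if the maximum is at most $8\eta$, use the bound on $\chi'$.
If the maximum exceeds $8\eta$ and the minimum is below $\eta_l\le4\eta$, then $|\mu-\mu'|$ is at least half the maximum.

Take an orthonormal eigenbasis of $H$.
Let $v$ be a member of it with eigenvalue $\mu$, and let $D_\mu=D(\mu,H)$, so that $0\preceq D_\mu\preceq16kH^{-1}$.
The Daleckii--Krein formula \cite[Chapter V]{bhatia} states that $v^\top\partial_j\chi(H)=-v^\top(\partial_jH)D_\mu$.
By \eqref{eq:dH},
\[
v^\top(\partial_j\chi(H))a_j=-\sum_{i\in\I}\Upsilon_{ji}\,\gamma_iv_i,\qquad
\Upsilon_{ij}=G_{ij}\;a_i^\top D_\mu a_j .
\]
The matrix $\Upsilon$ is the entrywise product of $G$ and a positive semi-definite matrix.
The Schur product theorem, applied to both inequalities in \eqref{eq:G}, gives
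\[
0\preceq\Upsilon\preceq\diag\big(w_j\,a_j^\top D_\mu a_j\big)_{j\in\I}\preceq16k\,I,
\]
where the last step uses \eqref{eq:leverage}.
Consequently $\Upsilon^2\preceq16k\,\Upsilon$, and
\begin{equation} \label{eq:Tv}
T_v:=\sum_{j\in\I}\big[v^\top(\partial_j\chi(H))a_j\big]^2\le16k\sum_{i\in\I}w_i\,(a_i^\top D_\mu a_i)\,\gamma_i^2v_i^2 .
\end{equation}
Note that $T=\sum_vT_v$.

If $\mu<\eta_l$, use $a_i^\top D_\mu a_i\le16kq_i$ and \eqref{eq:dH} to get
\[
T_v\le(16k)^2\cdot4L^3\,v^\top Jv\le(16k)^2\cdot4L^3\cdot4\eta .
\]
There are $\mathsf n_l$ such eigenvectors.
Let $\Pi_0$ be the projection onto their span.
If $\mu\ge\eta_l$, then \eqref{eq:divided} gives $D_\mu\preceq16k\,\Pi_0/\mu$.
Since $\sum_vv_i^2/\mu=q_i$, summing \eqref{eq:Tv} over these eigenvectors gives
\[
\sum_{v:\,\mu\ge\eta_l}T_v\le(16k)^2\sum_{i\in\I}w_i|\Pi_0a_i|^2\gamma_i^2q_i
\le(16k)^2\cdot4L^3\tr(\Pi_0J)\le(16k)^2\cdot4L^3\cdot4\eta\,\mathsf n_l .
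\]
As $k\le2L$, the claim follows.

{\it Step 4: iteration.}
Off $\mathcal A$, crude bounds suffice.
Put $\bar S=E_\zeta S_*$.
Averaging the two signs in \eqref{eq:w} gives $r_jw_j\le\bar S$ for $j\in\I$, so $\tr J\le N(1+\bar S)$.
By \eqref{eq:G}, $|G_{ij}|\le\sqrt{w_iw_j}$, and so
\[
\big|(\partial_j\chi(H))a_j\big|\le r_j\,\frac{2k}{\eta}\,\|\partial_jH\|_{\mathrm{HS}}
\le\frac{4k\sqrt L}{\eta}\sum_{i\in\I}r_ir_j\sqrt{w_iw_j}\le\frac{4k\sqrt L\,N}{\eta}\,\bar S .
\]
Since $E\bar S^4\le CN$ by \eqref{eq:score}, the complement of $\mathcal A$ makes a negligible contribution to \eqref{eq:count}.
Thus
\[
E\,\mathsf n_{l-1}\le8(1+C_1L^5)\,\eta\,E\,\mathsf n_l+CN^Ce^{-cL}.
\]
Choose $c_0$ so that the coefficient of $E\,\mathsf n_l$ is at most $1/2$.
Iterating over $l$ gives $E\,\mathsf n_0\le2^{-k}N+CN^Ce^{-cL}$.
So $H\succeq3\eta I$ outside a negligible event, and \eqref{eq:sandwich} gives $J\succeq\eta I/(4L^{3/2})$.
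\end{proof}

\subsection{Curvature inequality} \label{ssec:curvature}

\begin{proof}[Proof of Proposition \ref{pro:curvature}]
Define $\Q_\zeta(U)$ by the formula for $\Q_y(U)$, with $E_\zeta$ in place of $E_y$.
Then $E_y\Q_\zeta(U)=\Q_y(U)$.
Let $\bar U=E_\zeta U$.
By Lemma \ref{lem:facts}(c),
\[
E_\zeta|U-\bar U|^2\le\eta^{-1}E_\zeta\|\nabla U\|_{\mathrm{HS}}^2\le CL^5\Q_\zeta(U).
\]
Apply \eqref{eq:trace} to $U-\bar U$, and bound the normal coordinates by the last display.
This gives
\[
\bar U^\top J\bar U\le2\sum_jE_\zeta\big[V_j''(\xi_j)U_j^2\big]+2\sum_jE_\zeta\big[V_j''(\xi_j)(U_j-\bar U_j)^2\big]
\le CL^{13/2}\Q_\zeta(U)+R\|U\|_\infty^2 .
\]
Use Lemma \ref{lem:fisher}, and the bound $|\bar U|\le\|U\|_\infty$ on its exceptional event, to obtain
\[
E_\zeta|U|^2\le CL^{13}\Q_\zeta(U)+R\|U\|_\infty^2 .
\]
Averaging over $\zeta$ given $Y=y$ proves \eqref{eq:curv1}.
Substituting into \eqref{eq:hardy} before averaging proves \eqref{eq:curv2}.
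\end{proof}

\appendix

\section{Technical Lemmas}

We first collect the known inequalities used above.

\begin{lemma} \label{lem:facts}
In (a)--(c), let $\xi$ have a log-concave density $\pi$ on a Euclidean space.
\begin{enumerate}
\item[(a)] \cite{kls,bobkov} $\CP(\pi)\le CE|\xi-E\xi|^2$.
\item[(b)] \cite{milman} $\CP(\pi)\le C\sup_f(E|f-Ef|)^2$, where the supremum is over $1$-Lipschitz $f$.
The Cheeger constant of $\pi$ is at least $c\,\CP(\pi)^{-1/2}$.
\item[(c)] \cite{brascamp} If $-\log\pi$ is $\eta$-strongly convex, then $\CP(\pi)\le1/\eta$.
\item[(d)] \cite[Proposition 4.1]{bobkov} A log-concave density $q$ on $\R$ with distribution function $F$ and variance $\sigma^2$ satisfies $q\ge\min\{F,1-F\}/(\sqrt3\,\sigma)$.
\item[(e)] \cite[Lemma 2.1]{bobkovledoux} If $z$ is standard Laplace and $\varphi$ is bounded and continuously differentiable, then $E|\varphi(z)-\varphi(0)|^2\le4E|\varphi'(z)|^2$.
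\item[(f)] \cite{tropp} If $\Gamma$ is a sum of independent positive semi-definite $N\times N$ matrices of norm at most $1$, then $P(\|\Gamma\|_{\mathrm{op}}\ge z)\le N(e\|E\Gamma\|_{\mathrm{op}}/z)^z$ for $z\ge\|E\Gamma\|_{\mathrm{op}}$.
\end{enumerate}
\end{lemma}

We also use Bochner's identity.
For a probability density proportional to $e^{-V}$ with $V$ smooth, and a compactly supported Lipschitz field $U$, two integrations by parts give
\begin{equation} \label{eq:bochner}
E\big(U^\top\nabla V-\dv U\big)^2=E\big[\tr\big((\nabla U)^2\big)+U^\top(\nabla^2V)U\big].
\end{equation}

\begin{lemma} \label{lem:poisson}
Let $\pi\propto e^{-V}$ be a probability density on a Euclidean space, where $V$ is the sum of a smooth convex function with bounded Hessian and the absolute values of finitely many affine functions.
Let $\Gen=\Delta-\nabla V^\top\nabla$.
For every bounded centered $f$ there is a smooth compactly supported $\phi$ with
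\[
\|f+\Gen\phi\|\le\tfrac12\|f\|,\qquad \|\nabla\phi\|_\infty^2\le7\,\CP(\pi)\|f\|_\infty^2 .
\]
Moreover, $\|\Gen\phi\|^2=E[\|\nabla U\|_{\mathrm{HS}}^2+U^\top(\nabla^2V)U]$ for $U=\nabla\phi$, where $\nabla^2V$ is the distributional Hessian.
\end{lemma}

\begin{proof}
Assume $f\neq0$.
Replace each absolute value $|z|$ by $(z^2+\varepsilon^2)^{1/2}$, and mark the resulting objects with $\varepsilon$.
As $\varepsilon\to0$, we have $\pi_\varepsilon/\pi\to1$ uniformly, so $\CP(\pi_\varepsilon)\to\CP(\pi)$.
Also $\nabla V_\varepsilon-\nabla V\to0$ boundedly and almost everywhere.
For smooth compactly supported $\phi$, the final identity follows from \eqref{eq:bochner} in this limit.

Choose a smooth compactly supported $f_1$ with $\|f_1\|_\infty\le\|f\|_\infty$ and $\|f-f_1\|\le\|f\|/10$.
Let $P_s^\varepsilon$ be the semigroup generated by $\Gen_\varepsilon$.
Put $s_0=3\CP(\pi)$ and $\phi_\varepsilon=\int_0^{s_0}P_s^\varepsilon f_1\,\df s$.
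This function is smooth and bounded, and $-\Gen_\varepsilon\phi_\varepsilon=f_1-P_{s_0}^\varepsilon f_1$.
Convexity of $V_\varepsilon$ gives $|\nabla P_s^\varepsilon f_1|\le\|f_1\|_\infty/\sqrt{2s}$ \cite[Theorem 4.7.2]{bgl}.
So $\|\nabla\phi_\varepsilon\|_\infty^2\le2s_0\|f\|_\infty^2$, and hence $\|(\Gen-\Gen_\varepsilon)\phi_\varepsilon\|\to0$.
By the Poincar\'e inequality,
\[
\limsup_{\varepsilon\to0}\|P_{s_0}^\varepsilon f_1\|\le|Ef_1|+e^{-3}\|f_1\|\le\|f\|/5 .
\]
Thus $\|f+\Gen\phi_\varepsilon\|\le2\|f\|/5$ for small $\varepsilon$.
Finally, multiply $\phi_\varepsilon$ by $\varphi(\cdot/r)$, where $\varphi:$ $0\le\varphi\le1$ is smooth, compactly supported and equal to $1$ near the origin.
Since $|\nabla V|$ is square integrable, both required bounds hold for large $r$.
\end{proof}

\section{Technical Proofs} \label{app:proofs}

\subsection{Proof of Corollary \ref{cor:linear}}

The linear models are instances of the generic model, so Theorem \ref{thm:main} applies.
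The map $\xi\mapsto u$ is $1$-Lipschitz, so part (iii) also bounds the Poincar\'e constant in the coordinates $u$.

The first gap bound uses the argument of \cite{cui} with our isoperimetric estimate.
By \cite[Lemma A.3]{cui}, the laws of $\tau$ given $\xi$ and given $\xi'$ differ by at most $\sqrt2N^{1/4}|\xi-\xi'|^{1/2}$ in total variation.
So the transition laws differ by at most $1/2$ when $|\xi-\xi'|\le1/(8\sqrt N)$.
By \cite[Theorem 18]{andrieu2024}, in the form of \cite[Lemma 4.4]{cui}, the gap is then at least $c\min\{1,\mathrm{Is}^2/N\}$, where $\mathrm{Is}$ is the Cheeger constant.
Lemma \ref{lem:facts}(b) and Theorem \ref{thm:main}(iii) give $\mathrm{Is}^2\ge cL^{-13}$.

For the second bound, work in the coordinates $u$.
Given a bounded centered $f$, take $\phi$ and $U=\nabla\phi$ from Lemma \ref{lem:poisson}.
Put $\tilde U_j=\beta_jU_j$, where $\beta_j=\tau_j/(1+|u_j|)$ for $j>d$ and $\beta_j=1$ otherwise.
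Let $W=\tilde U^\top\nabla V_\tau-\dv\tilde U$, where $V_\tau$ is the potential of $u$ given $(\tau,y)$.
Then $E_y[W\mid\tau]=0$.
For $j>d$, \eqref{eq:moments} gives
\[
E[\beta_j\mid u]=1,\qquad E[\beta_j^2\mid u]\le3,\qquad E[\beta_j^2/\tau_j\mid u]\le1,\qquad
E\Big[\frac{\beta_ju_j}{\tau_j}-\frac{\partial\beta_j}{\partial u_j}\,\Big|\,u\Big]=\sgn u_j .
\]
So $E_y[W\mid u]=-\Gen\phi$.
The $\beta_j$ are independent given $u$, and $|\partial\beta_j/\partial u_j|\le\beta_j$.
Applying \eqref{eq:bochner} conditionally on $\tau$ therefore gives
\[
\|W\|^2\le CE_y\Big[\|\nabla U\|_{\mathrm{HS}}^2+|\bar XU|^2+\big(1+\max_{j>d}|\bar X_j|^2\big)|U|^2\Big].
\]
The first two terms together have mean at most $\|\Gen\phi\|^2$, and $E_y|U|^2\le\CP(\pi_y)\|\Gen\phi\|^2$.
Now use $\frac12\|f\|^2\le E_y[fW]\le\Dir_y(f)^{1/2}\|W\|$, together with $\|\Gen\phi\|\le\frac32\|f\|$ and the density of bounded functions in $L^2$. \qed

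\subsection{Proof of Proposition \ref{pro:initial}}

Let $u^*$ be the true coefficient vector, $\pi^{(k)}$ the posterior at stage $k$, and $\pi^{(0)}$ the prior.
The data at each stage follow one of the linear models, with truth $u^*$.
For Laplace errors, this follows by multiplying characteristic functions.
Let $V_0(z)$ be $z^2/2$ or $|z|$, according to the error law.
Let $\varrho_k(u)$ be the residual of the blurred observation at stage $k$, divided by its multiplier $\varsigma$.

If stages $k-1$ and $k$ concern the same observation, then
\[
\log(\pi^{(k-1)}/\pi^{(k)})=V_0(\varrho_k)-V_0(\varrho_{k-1})+\text{constant}.
\]
Let $\mathsf A$ be the set on which both $V_0(\varrho_k)$ and $V_0(\varrho_{k-1})$ are at most $C_2L$, for a large universal $C_2$.
Fix $k'\in\{k-1,k\}$ and draw $u$ from $\pi^{(k')}$.
Then $u$ and $u^*$ have the same joint law with the data of stage $k'$.
So $V_0(\varrho_{k'}(u))$, $V_0(\varrho_k(u^*))$ and $V_0(\varrho_{k-1}(u^*))$ are all at most $L$ outside a negligible event.
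Since
\[
\varrho_k(u)-\varrho_k(u^*)=2\,[\varrho_{k-1}(u)-\varrho_{k-1}(u^*)],
\]
both $\pi^{(k-1)}(\mathsf A^c)$ and $\pi^{(k)}(\mathsf A^c)$ are negligible.

If observation $i$ first enters at stage $k$, omit $V_0(\varrho_{k-1})$ above.
The same conclusion holds.
Indeed, $u$ and $u^*$ are both marginally distributed as the prior, so outside a negligible event
\[
|\varrho_k(u)-\varrho_k(u^*)|\le2^{-m}\cdot2L|\bar x_i|\le2\sqrt L .
\]

Whenever $\pi^{(k)}(\mathsf A)\ge1/2$, the law $\pi^{(k-1)}(\cdot\mid\mathsf A)$ is $2e^{2C_2L}$-warm for $\pi^{(k)}$.
Apply Theorem \ref{thm:main}(ii), with failure probability and accuracy both equal to $e^{-L}$.
After $CL^{17}$ iterations, the chain started from $\pi^{(k-1)}$ is at negligible distance from $\pi^{(k)}$.
Markov kernels contract total variation, so these errors add over the $n(m+1)$ stages.
Their total mean is at most $\epsilon$ if $C_0$ is large.
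The last target is $\pi_Y$, and averaging over the added noise does not increase the distance to it. \qed

\subsection{Proof of Theorem \ref{thm:binary}}

In this proof, $L$ is first a free parameter, and $N$ is replaced by $N_*=N+\|\bar X\|_{\mathrm{HS}}^2$ in the definition of negligibility.
Write $Y_i=\ind(\bar x_i^\top u+\varsigma_ie_i>0)$ with $e_i$ standard normal.
In the probit model, $\varsigma_i=1$.
In the logistic model, the $\varsigma_i/2$ are independent Kolmogorov variables \cite{andrews}.
In either case, $\Omega_0=\{\min_i\varsigma_i\ge L^{-1/2}\}$ has negligible complement.
With further independent standard normals, realize $\varsigma_ie_i$ as
\[
\min\{\varsigma_i,L^{-1/2}\}\,e_i'+(\varsigma_i^2-L^{-1})_+^{1/2}\,e_i'' .
\]
Let $\mathcal H$ be generated by $(\varsigma,e'',\sqrt L\,\bar Xu+e')$.
On $\Omega_0$, it determines $Y$.
Given $\mathcal H$, the law of $u$ is the Gaussian lasso posterior with design $\sqrt L\,\bar X$.

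The sections of that Gaussian model are isometric to $\R^{d+p}$ with the norm $|v|_*^2=|v|^2+L|\bar Xv|^2$.
Use this Euclidean structure throughout.
Let $\Q_y(U)$ now denote $E_y[\|\nabla U\|_{\mathrm{HS}}^2+U^\top(\nabla^2V)U]$, where $V$ is the potential of the binary posterior.
Apply \eqref{eq:curv2} given $\mathcal H$, and average over $\Omega_0\cap\{Y=y\}$.
The complement of $\Omega_0$ contributes negligibly, because it is independent of $u$ and $E[(|u_j|+e^{-L})^{-1}]\le CL$.
We obtain
\[
E_y\sum_{j>d}\frac{U_j^2}{|u_j|+e^{-L}}\le CL^{16}\big(\Q_y(U)+LE_y|\bar XU|^2\big)+R\|U\|_\infty^2 .
\]
Let $p_\kappa$ be the posterior probability that $\bar X^\top\bar X\preceq\kappa\nabla^2\ell$ fails.
Then
\[
E_y|\bar XU|^2\le\kappa\,\Q_y(U)+p_\kappa\|U\|_\infty^2 .
\]

Now repeat the derivation of \eqref{eq:weak}, conditioning on $(\tau,Z)$.
The Poincar\'e constant is at most $C(N_*L)^C$ outside a negligible event, by Lemma \ref{lem:facts}(a).
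The only other change is that $W$ acquires the term $-U^\top\nabla_u\log g(Z\mid u,y)$.
Given $u$, this term has mean zero and variance at most $|\bar XU|^2$.
To see this, note that the Fisher information of $Z_i$ about $\bar x_i^\top u$ is, in the probit model, the variance of a truncated normal, which is at most $1$.
In the logistic model, it is at most $E[Z_i\mid u]\le1/4$.
Hence
\[
\|f\|^2\le C\kappa L^{17}\Dir_y(f)+\big[R(y)+C(N_*L)^Cp_\kappa\big]\|f\|_\infty^2 ,
\]
where $R$ does not depend on $\kappa$.
Take $L$ to be a large multiple of the value in the theorem.
Markov's inequality and Lemma \ref{lem:decay} finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:variance}}

Work in the $L^2$ space of the joint posterior of $(B,\tau,\sigma)$.
An $M$-warm law for $(B,\sigma)$ lifts to an $M$-warm joint law by drawing $\tau$ from its conditional distribution.
Let $P_\tau$, $P_B$, $P_\sigma$ and $P_{B\sigma}$ be the orthogonal projections that resample the indicated blocks.
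Let $P_*$ be $P_{B\sigma}$ for the two-step sampler and $P_\sigma$ for the three-step sampler.

{\it Functions of $\sigma$.}
Put $\vartheta=-\log\sigma^2$ and $m_0=\alpha_1+n/2$.
Given the variables that $P_*$ holds fixed, $e^\vartheta$ is gamma distributed with shape $m$.
Here $m=m_0$ for the two-step sampler and $m=m_0+p/2$ for the three-step sampler.
The conditional potential $\psi_*$ of $\vartheta$ therefore satisfies $\psi_*''=\psi_*'+m$.

Let $p_0$ be the marginal density of $Y/\sigma$, which is smooth and log-concave.
The marginal posterior potential of $\vartheta$ is $\psi(\vartheta)=-m_0\vartheta+\chi(e^{\vartheta/2})$, where $\chi(r)=\alpha_2r^2-\log p_0(ry)$ is convex.
Differentiating gives $\psi''\ge(\psi'+m_0)/2$.
Also $E_y[\psi_*'\mid\vartheta]=\psi'$.

For smooth compactly supported $U(\vartheta)$, put $W=U\psi_*'-U'$ and $W_0=U\psi'-U'$.
Then $P_*W=0$ and $E_y[W\mid\vartheta]=W_0$.
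By \eqref{eq:bochner} and the identity $E_y[\psi'U^2]=2E_y[UU']$,
\begin{align*}
\|W\|^2&=E_y\big[U'^2+(\psi'+m)U^2\big],\\
\|W_0\|^2&\ge E_y\big[U'^2+\tfrac12(\psi'+m_0)U^2\big]\ge\Big(\frac{m_0}2-\frac14\Big)E_yU^2\ge\frac n8E_yU^2 .
\end{align*}
Thus $\|W\|^2\le\gamma\|W_0\|^2$, where $\gamma=2+8(m-m_0)/n$ equals $2$ or $2+4p/n$.
The functions $W_0$ are dense among centered functions of $\vartheta$, because a function orthogonal to all of them has zero distributional derivative.
For centered $h(\vartheta)$, we have $\langle h,W_0\rangle=\langle h-P_*h,W\rangle$, and so
\begin{equation} \label{eq:scale}
\|h\|^2\le\gamma\|h-P_*h\|^2 .
\end{equation}

{\it Upper bounds.}
Let $L$ be a large multiple of the value in the theorem.
Given $\sigma$, the triple $(\lambda B/\sigma,\tau,Y/\sigma)$ follows the Gaussian linear model.
Let $f$ be bounded and centered, and put $h=E_y[f\mid\sigma]$.
Apply \eqref{eq:weak} to $P_\tau f-h$ conditionally on $\sigma$, and average:
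\[
\|P_\tau f-h\|^2\le CL^{16}\|(I-P_B)P_\tau f\|^2+R'(y)\|f\|_\infty^2,\qquad R'(y)=4E_y[R(y/\sigma)].
\]
For a proper prior, $R'$ is negligible by the tower property.
For the improper prior, the posterior density of $|y|/\sigma$ is proportional to $r^{n-1}p_0(ry/|y|)$.
This is also the conditional density of the norm of a draw from $p_0$, given its direction.
So $R'$ is negligible in that case too.

We have $\|(I-P_B)P_\tau f\|\le\|f-P_Bf\|+\|f-P_\tau f\|$ and $\|f-P_Bf\|\le\|f-P_{B\sigma}f\|$.
By \eqref{eq:scale}, $\|h\|\le\sqrt\gamma\,(\|f-P_*f\|+\|f-h\|)$.
Combining these bounds gives
\[
\|f\|^2\le C\gamma L^{16}\sum_P\|f-Pf\|^2+C\gamma R'(y)\|f\|_\infty^2,
\]
where $P$ runs over the two or three projections that make up the sampler.
Let $f=f_0,f_1,\dots$ result from applying these projections successively, and let $Kf$ be the last of them.
The operator $K$ governs the evolution of densities.
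Then $\|f\|^2-\|Kf\|^2=\sum_i\|f_i-f_{i-1}\|^2$.
If $P$ is the $i$th projection, then $\|f-Pf\|\le\|f-f_i\|$.
Hence $\sum_P\|f-Pf\|^2\le9(\|f\|^2-\|Kf\|^2)$.
Markov's inequality and Lemma \ref{lem:decay}, whose proof does not use reversibility, give both upper bounds.

{\it Lower bound.}
Given $\tau$, the variable $e^\vartheta$ is gamma with shape $m_0$.
By Stirling's inequality, the posterior density of $\vartheta$ is therefore at most $\sqrt{m_0/(2\pi)}\le0.4\sqrt{m_0}$.
Clip $\sqrt{m_0}\,(\vartheta-\text{median})$ to $[-1,1]$, and center it to obtain $h$.
Each clipping level has probability at least $0.1$, so $\|h\|^2\ge1/5$.
The logarithm of a gamma variable with shape $m$ has variance at most $1/(m-1)$, so $\|h-P_\sigma h\|^2\le2m_0/p$.

Let $K=P_\sigma P_BP_\tau$ and $h_t=K^th$.
Since $P_Bh=P_\tau h=h$,
\[
\langle h,h_t-h_{t+1}\rangle=\langle h,(I-P_\sigma)P_BP_\tau h_t\rangle\le\|h-P_\sigma h\|\,\big(\|h_t\|^2-\|h_{t+1}\|^2\big)^{1/2}.
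\]
Summing over $t$ gives $\langle h,h_t\rangle\ge\|h\|^2-\sqrt{2tm_0/p}\,\|h\|$.
This is at least $1/10$ for $t\le p/(40m_0)$.
Start the chain from the $2$-warm law with density $1+h/2$ relative to the posterior.
At all these times the mean of $h$ is at least $1/20$.
As $h$ has oscillation at most $2$, the total variation distance is at least $1/40$. \qed

\end{document}
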